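\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{{\rm lk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Knotting and linking of systoles]{Knotting and linking of shortest closed characteristics on convex bodies in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed characteristic of minimal action on the boundary of a convex body in $\R^4$ is an unknot with self-linking number $-1$. No smoothness or curvature assumption is made, so polytopes and Lagrangian products are included. For smooth uniformly convex bodies this is a theorem of Abbondandolo, Edtmair and Kang. Our isotopy to a Hopf fiber is explicit: it is given by the linear heat equation.

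We also show that two distinct characteristics of minimal action on a strictly convex $C^2$ hypersurface have odd linking number. As an application, on a uniformly convex energy level, every periodic point of even period of the return map associated to a shortest orbit has action strictly larger than the minimum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convexity and the topology of closed orbits}

This paper is concerned with the knots and links formed by the closed characteristics of minimal action, or \emph{systoles}, on the boundary of a convex body in $\R^4$.

Call a convex body \emph{uniformly convex} if its boundary is smooth and has positive definite second fundamental form. Hofer, Wysocki and Zehnder~\cite{HWZ} proved that the Hamiltonian flow on such a boundary has a disk-like global surface of section. Hryniewicz~\cite{Hry} showed that the orbits which bound such a disk are exactly the \emph{Hopf orbits}, that is, the unknotted ones with self-linking number $-1$. The question whether a systole must be a Hopf orbit goes back to Hofer, Wysocki and Zehnder. It was answered for uniformly convex bodies by Abbondandolo, Edtmair and Kang~\cite{AEK}, who combined Clarke's dual functional, Floer homology and pseudo-holomorphic planes.

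Two problems remain after~\cite{AEK}.
\begin{itemize}
\item[a)] Is every systole of an \emph{arbitrary} convex body a Hopf orbit?
\item[b)] How can two systoles of the same body be linked?
\end{itemize}

Problem a) matters because many of the bodies of interest for symplectic capacities are neither smooth nor strictly convex. Examples are the polytopes studied in~\cite{HK,CH} and the counterexample of Haim-Kislev and Ostrover~\cite{HKO} to Viterbo's conjecture. Such bodies often carry large families of systoles. Approximation by uniformly convex bodies only gives information about those members of a family which are limits of systoles of the approximating bodies.

For problem b), Hryniewicz and Salom\~ao~\cite{HS} proved that any two closed orbits on a uniformly convex boundary link positively. Chaidez and Tanny~\cite{CT} proved that if the body is also invariant under the quaternion group, then every link of systoles is transversely isotopic to a union of Hopf fibers. They also reproved the theorem of~\cite{AEK} for centrally symmetric bodies.

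We answer a) completely. For b) we obtain a restriction that requires no symmetry: the linking number is odd. This falls short of showing that the linking number equals one, which we leave open.

Our arguments use no holomorphic curves. They start from Clarke's dual principle~\cite{Cla}, which describes systoles as the solutions of an isoperimetric problem. In that problem the arcs of a loop can be translated and permuted without changing the length, a freedom which Haim-Kislev~\cite{HK} used to compute capacities of polytopes. It implies that all triangles inscribed in a systole have non-negative symplectic area. We observe that the heat equation preserves this property, and that the property prevents self-crossings. The preservation is a symplectic analogue of the preservation of planar convexity by variation diminishing kernels, due to P\'olya and Schoenberg~\cite{PS}; see also~\cite{KM}. For b) we exchange arcs between two minimizers, as in Aubry--Mather theory~\cite{Ban}.

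\subsection{Main results}

Identify $\R^4$ with $\C^2$, let $J$ be multiplication by $i$, and set
$$
\omega(u,v)=\langle Ju,v\rangle,\qquad \lambda_0|_x(v)=\tfrac12\omega(x,v),\qquad \Pi(x)=\frac{x}{|x|}.
$$
The standard contact structure on $S^3$ is the kernel of $\lambda_0$. A \emph{convex body} is a compact convex set $K\subset\R^4$ with non-empty interior. We always place the origin in the interior of $K$. Define
\begin{equation}\label{eq_ell}
\ell(v)=\max_{x\in K}\tfrac12\omega(x,v).
\end{equation}
This function is convex, positively homogeneous, and positive away from $0$.

\begin{definition}
A \emph{closed characteristic} of $K$ with action $T>0$ is a Lipschitz loop $z:\R/T\Z\to\partial K$ such that
\begin{equation}\label{eq_char}
\tfrac12\omega(z,\dot z)=\ell(\dot z)=1\quad\text{almost everywhere.}
\end{equation}
It is a \emph{systole} if its action is minimal among all closed characteristics of $K$.
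\end{definition}

The first equality in~\eqref{eq_char} says that $-J\dot z$ is an outer normal of $K$ at $z$, and the second fixes the parametrization. This is the usual notion of generalized characteristic, see~\cite{AO}. If $\partial K$ is of class $C^2$, then~\eqref{eq_char} says that $z$ is a periodic trajectory of the Reeb vector field of $\lambda_0|_{\partial K}$. Systoles always exist, and we denote their action by $c(K)$.

If $z$ is an injective closed characteristic, then $\Pi\circ z$ is a Lipschitz knot in $S^3$ which is positively transverse to the contact structure. We check in Lemma~\ref{lem_smoothing} that its small mollifications are smooth transverse knots, ambient isotopic to it and transversely isotopic to each other. This defines the transverse isotopy class of $z$, and hence its self-linking number. For $z$ of class $C^1$ these are the usual notions.

\begin{theorem}[Abbondandolo, Edtmair and Kang~\cite{AEK}]\label{thm_AEK}
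Every systole of a uniformly convex body in $\R^4$ is unknotted and has self-linking number $-1$.
\end{theorem}

Our first result removes all the assumptions on the body. Its proof does not use Theorem~\ref{thm_AEK}.

\begin{theorem}\label{main1}
Let $K\subset\R^4$ be any convex body. Every systole of $K$ is an embedded loop which is transversely isotopic to a Hopf fiber. In particular, it is unknotted in $\partial K$ and has self-linking number $-1$.
\end{theorem}

The theorem follows from a criterion which mentions neither convexity nor minimality.

\begin{definition}\label{def_positive}
A Lipschitz loop $z:\R/T\Z\to\R^4$ is a \emph{transverse Lipschitz knot} if $\omega(z,\dot z)$ is almost everywhere bounded below by a positive constant and $\Pi\circ z$ is injective. A loop $z$ is \emph{cyclically positive} if
\begin{equation}\label{eq_positive}
\omega\big(z(s_2)-z(s_1),\,z(s_3)-z(s_2)\big)\geq0
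\quad\text{whenever } s_1\leq s_2\leq s_3\leq s_1+T.
\end{equation}
\end{definition}

\begin{theorem}\label{thm_criterion}
Every cyclically positive transverse Lipschitz knot is transversely isotopic to a Hopf fiber.
\end{theorem}

Our second result concerns pairs of systoles.

\begin{theorem}\label{main2}
Let $K\subset\R^4$ be a convex body whose boundary is of class $C^2$ and contains no line segment. Then any two geometrically distinct systoles of $K$ have odd linking number.

If $K$ is uniformly convex, then every finite link of systoles is isotopic, after radial projection, to a link in $S^3$ each of whose components is invariant under the antipodal map.
\end{theorem}

The body in Theorem~\ref{main2} is not assumed to have any symmetry.

\begin{remark}
Line segments have to be excluded. Let $f:[0,\infty)\to[0,\infty)$ be smooth, convex and unbounded, with $f=0$ on $[0,1]$, and let
$$
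K=\{(w_1,w_2)\in\C^2:\pi|w_1|^2+f(|w_2|)\leq1\}.
$$
This smooth body contains the ball $\{\pi|w|^2\leq1\}$, so $c(K)\geq1$ by Theorem~\ref{thm_clarke} below. The circles $\{\pi|w_1|^2=1,\ w_2=\text{const}\}$ with $|w_2|\leq1$ are closed characteristics of action $1$. They are therefore systoles, and any two of them have linking number zero.
\end{remark}

\subsection{Application to global surfaces of section}

We recall the precise form of the results quoted above.

\begin{theorem}[Hofer, Wysocki and Zehnder~\cite{HWZ}; Hryniewicz~\cite{Hry}]\label{thm_gss}
A prime closed Reeb orbit on the boundary of a uniformly convex body in $\R^4$ bounds a disk-like global surface of section if and only if it is unknotted and has self-linking number $-1$.
\end{theorem}

\begin{corollary}
Let $K\subset\R^4$ be uniformly convex.
\begin{itemize}
\item[(i)] Every prime closed orbit on $\partial K$ which satisfies~\eqref{eq_positive} bounds a disk-like global surface of section, whatever its action.
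\item[(ii)] Let $D$ be a disk-like global surface of section bounded by a systole. Then every periodic point of even minimal period of the return map to the interior of $D$ lies on a closed orbit of action strictly larger than $c(K)$.
\end{itemize}
\end{corollary}

\begin{proof}
Item (i) follows from Theorems~\ref{thm_criterion} and~\ref{thm_gss}. The minimal period of a periodic point is the linking number of its orbit with $\partial D$, so (ii) follows from Theorem~\ref{main2}.
\end{proof}

\section{Preliminaries}

\subsection{Length and action}

For a Lipschitz loop $y$ in $\R^4$ set
$$
L(y)=\int\ell(\dot y)\,dt,\qquad A(y)=\frac12\int\omega(y,\dot y)\,dt .
$$
Both quantities are invariant under translations and under orientation preserving reparametrizations. For $r>0$ we have $L(ry)=rL(y)$ and $A(ry)=r^2A(y)$. A closed characteristic of action $T$ has $L=A=T$.

\begin{theorem}[Clarke~\cite{Cla}, see also~\cite{AO}]\label{thm_clarke}
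Every convex body $K$ has a systole, and its action $c=c(K)$ is the minimum of $L^2/A$ over all Lipschitz loops with $A>0$. Thus
\begin{equation}\label{eq_iso}
A(y)\leq L(y)^2/c\qquad\text{for every Lipschitz loop } y.
\end{equation}
If $y:\R/c\Z\to\R^4$ is Lipschitz, $\ell(\dot y)=1$ almost everywhere and $A(y)=c$, then some translate of $y$ is a systole.
\end{theorem}

We need this statement without regularity assumptions and with its equality case, so we include a proof in the appendix.

If $\gamma$ is a Lipschitz path from $p$ to $q$, let $\hat A(\gamma)$ be the action of the loop obtained by closing $\gamma$ with the segment from $q$ to $p$:
$$
\hat A(\gamma)=\int_\gamma\lambda_0-\tfrac12\omega(p,q).
$$
It is invariant under translations. The formula shows that if a loop $y$ is cut into two arcs $\gamma_1,\gamma_2$, then
\begin{equation}\label{eq_two}
A(y)=\hat A(\gamma_1)+\hat A(\gamma_2).
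\end{equation}
If $y$ is cut into three consecutive arcs $\gamma_1,\gamma_2,\gamma_3$ with displacement vectors $v_1,v_2,v_3$, then
\begin{equation}\label{eq_three}
A(y)=\hat A(\gamma_1)+\hat A(\gamma_2)+\hat A(\gamma_3)+\tfrac12\omega(v_1,v_2).
\end{equation}

\subsection{Smoothing transverse Lipschitz knots}\label{sec_smoothing}

After a linear change of parameter we may assume that a given Lipschitz loop $z$ has period $2\pi$. Set $z_0=z$ and
\begin{equation}\label{eq_heat}
z_\tau(s)=\frac1{\sqrt{4\pi\tau}}\int_\R e^{-u^2/4\tau}\,z(s-u)\,du\qquad(\tau>0).
\end{equation}
The map $(\tau,s)\mapsto z_\tau(s)$ is continuous. For $\tau>0$ it is smooth and satisfies $\partial_\tau z_\tau=\ddot z_\tau$, where dots denote derivatives in $s$.

Since $\Pi^*\lambda_0=\lambda_0/|x|^2$, a smooth loop $x$ in $\R^4\setminus\{0\}$ projects to a positively transverse immersed loop in $S^3$ exactly when $\omega(x,\dot x)>0$.

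\begin{lemma}\label{lem_smoothing}
Let $z$ be a transverse Lipschitz knot. There is $\tau_0>0$ such that the loops $\Pi\circ z_\tau$, $0<\tau\leq\tau_0$, form an isotopy of smooth positively transverse knots, all ambient isotopic to $\Pi\circ z$.
\end{lemma}

\begin{proof}
Let $|\dot z|\leq\Lambda$ and $\omega(z,\dot z)\geq\kappa>0$ almost everywhere. Then $|z|\geq\kappa/\Lambda$ everywhere. Fix $s_0$, and write $p=z(s_0)$ and $d=|s-s_0|+\sqrt{2\tau}$. For almost every $t$ we have $\omega(p,\dot z(t))\geq\kappa-\Lambda^2|t-s_0|$. The Gaussian in~\eqref{eq_heat} has variance $2\tau$, so averaging gives
\begin{equation}\label{eq_estimates}
|z_\tau(s)-p|\leq\Lambda d,\qquad|\dot z_\tau(s)|\leq\Lambda,\qquad\omega(p,\dot z_\tau(s))\geq\kappa-\Lambda^2d .
\end{equation}
For $\tau=0$ these hold almost everywhere. Taking $s=s_0$ we find $\omega(z_\tau,\dot z_\tau)\geq\kappa-2\Lambda^2\sqrt{2\tau}$, which is positive for small $\tau$.

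The function $\theta(x)=\omega(p,x)/\langle p,x\rangle$ is invariant under dilations. It is one of three affine coordinates $(\theta,\eta_1,\eta_2)$ on the hemisphere $\{\langle p,x\rangle>0\}$ of $S^3$. By~\eqref{eq_estimates},
$$
\langle p,z_\tau\rangle^2\,\frac d{ds}\theta(z_\tau)
=\omega(p,\dot z_\tau)\langle p,z_\tau\rangle-\omega(p,z_\tau-p)\langle p,\dot z_\tau\rangle
\geq\kappa|p|^2-Cd
$$
for small $d$, with $C$ independent of $s_0$. Hence there is $\epsilon>0$, independent of $s_0$, such that $\theta\circ z_\tau$ increases at a uniform rate on $[s_0-\epsilon,s_0+\epsilon]$ for all $0\leq\tau\leq\epsilon^2$. In particular $\Pi\circ z_\tau$ is injective on these intervals. Since $\Pi\circ z$ is injective and $z_\tau\to z$ uniformly, $\Pi\circ z_\tau$ is injective on the whole circle for small $\tau$.

For the same reasons, in a fixed neighborhood of $\Pi(p)$ and for small $\tau\geq0$, the knot $\Pi\circ z_\tau$ is a graph $\eta=f_\tau(\theta)$, with $f$ continuous in $(\tau,\theta)$. So the isotopy is locally flat at $\tau=0$, and it is smooth for $\tau>0$. A locally flat isotopy of a closed submanifold extends to an ambient isotopy~\cite{EK}.
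\end{proof}

If $z$ is of class $C^1$, then $z_\tau\to z$ in $C^1$, and the isotopy is a transverse isotopy in the usual sense up to $\tau=0$.

\subsection{Linking numbers of odd loops}

\begin{lemma}\label{lem_borsuk}
Let $\alpha,\beta:\R/T\Z\to S^3$ be continuous loops with disjoint images, such that $\alpha(s+T/2)=-\alpha(s)$ and $\beta(s+T/2)=-\beta(s)$ for all $s$. Then $\lk(\alpha,\beta)$ is odd.
\end{lemma}

\begin{proof}
The linking number is the intersection number of the cones over $\alpha$ and $\beta$, which are singular disks in the unit ball. They meet only at the origin. Up to sign, their intersection number is the local degree at the origin of the difference map
$$
\Phi:\C\times\C\to\R^4,\qquad
\Phi(\rho e^{2\pi is/T},\rho'e^{2\pi it/T})=\rho\,\alpha(s)-\rho'\beta(t).
$$
This map is odd and vanishes only at the origin. By Borsuk's theorem its degree is odd.
\end{proof}

\section{Proof of Theorems~\ref{main1} and~\ref{thm_criterion}}

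\subsection{Triangles inscribed in a systole}

The following proposition reduces Theorem~\ref{main1} to Theorem~\ref{thm_criterion}.

\begin{proposition}\label{prop_systole}
Every systole of a convex body is a cyclically positive transverse Lipschitz knot.
\end{proposition}

\begin{proof}
Let $z$ be a systole and $T=c(K)$. Suppose that $z(s)=z(s+a)$ with $0<a<T$. Then $z$ splits into two loops of lengths $a$ and $T-a$, and~\eqref{eq_iso} gives
$$
T=A(z)\leq\frac{a^2+(T-a)^2}{T}<T,
$$
a contradiction. So $z$ is injective. Since $\Pi$ is injective on $\partial K$ and $\omega(z,\dot z)=2$, the loop $z$ is a transverse Lipschitz knot.

Now cut $z$ at $s_1\leq s_2\leq s_3\leq s_1+T$ into arcs $\gamma_1,\gamma_2,\gamma_3$, with displacement vectors $v_1,v_2,v_3$. Let $y$ be the loop made of translates of $\gamma_2,\gamma_1,\gamma_3$, in this order. It closes up because $v_1+v_2+v_3=0$. We have $L(y)=T$, and $A(y)=T-\omega(v_1,v_2)$ by~\eqref{eq_three}. Now~\eqref{eq_iso} gives $\omega(v_1,v_2)\geq0$, which is~\eqref{eq_positive}.
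\end{proof}

In the rest of this section $z:\R/2\pi\Z\to\R^4$ is any cyclically positive transverse Lipschitz knot, and $z_\tau$ is given by~\eqref{eq_heat}. Define
\begin{align*}
D_\tau(s_1,s_2,s_3)&=\omega\big(z_\tau(s_2)-z_\tau(s_1),\,z_\tau(s_3)-z_\tau(s_2)\big)\\
&=\omega(z_\tau(s_1),z_\tau(s_2))+\omega(z_\tau(s_2),z_\tau(s_3))+\omega(z_\tau(s_3),z_\tau(s_1)).
\end{align*}
This function is $2\pi$-periodic in each variable and changes sign when two variables are exchanged. By assumption $D_0\geq0$ on
$$
\Omega=\{(s_1,s_2,s_3)\in\R^3:s_1<s_2<s_3<s_1+2\pi\}.
$$

\subsection{The first Fourier mode}

Write the Fourier series of $z$ as
$$
z(s)=m+\sum_{k\geq1}(a_k\cos ks+b_k\sin ks),\qquad m,a_k,b_k\in\R^4 .
$$

\begin{lemma}\label{lem_mode}
The function $D_0$ is not identically zero, and $\omega(a_1,b_1)>0$.
\end{lemma}

\begin{proof}
Suppose that $D_0\equiv0$. Differentiating in $s_2$ at $s_1=s_2=s$, $s_3=0$ gives $\omega(\dot z(s),z(0)-z(s))=0$ almost everywhere. Integrating in $s$ gives $\int\omega(z,\dot z)=0$, contrary to transversality.

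Consider
\begin{align*}
\varphi(s_1,s_2,s_3)&=\sin(s_2-s_1)+\sin(s_3-s_2)+\sin(s_1-s_3)\\
&=4\sin\frac{s_2-s_1}2\,\sin\frac{s_3-s_2}2\,\sin\frac{s_3-s_1}2 .
\end{align*}
It has the same symmetries as $D_0$ and is positive on $\Omega$. Hence $D_0\varphi$ is continuous, non-negative everywhere, and not identically zero. Each of the three terms of $D_0$ contributes equally to its integral, and so
$$
0<\int_{[0,2\pi]^3}D_0\varphi
=6\pi\int_{[0,2\pi]^2}\omega(z(s_1),z(s_2))\sin(s_2-s_1)
=12\pi^3\,\omega(a_1,b_1).\qedhere
$$
\end{proof}

\subsection{The maximum principle}

\begin{proposition}\label{prop_support}
For every $\tau>0$ and all $s\neq t$ in $\R/2\pi\Z$,
\begin{equation}\label{eq_support}
\omega\big(z_\tau(s)-z_\tau(t),\,\dot z_\tau(s)\big)>0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $\partial_\tau z_\tau=\ddot z_\tau$ and $\omega$ is bilinear, each term $\omega(z_\tau(s_i),z_\tau(s_j))$ with $i\neq j$ solves the heat equation in $(s_1,s_2,s_3)$. Therefore
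$$
\partial_\tau D_\tau=(\partial_{s_1}^2+\partial_{s_2}^2+\partial_{s_3}^2)D_\tau\qquad(\tau>0).
$$
The function $D_\tau$ is continuous up to $\tau=0$ and vanishes on $\partial\Omega$. It is invariant under translation by $(2\pi,2\pi,2\pi)$, and the quotient of $\overline\Omega$ by this translation is compact. The weak maximum principle gives $D_\tau\geq0$ on $\Omega$ for all $\tau\geq0$.

Suppose that $D_{\tau_1}$ vanishes at a point of $\Omega$ for some $\tau_1>0$. Since $\Omega$ is connected, the strong maximum principle gives $D_\tau\equiv0$ for $0<\tau\leq\tau_1$. Then $D_0\equiv0$, which contradicts Lemma~\ref{lem_mode}. So $D_\tau>0$ on $\Omega$ for all $\tau>0$.

Choose representatives $s<t<s+2\pi$. The point $(s,s,t)$ lies in the interior of the flat face $\{s_1=s_2\}$ of $\partial\Omega$, where $\partial_{s_2}-\partial_{s_1}$ is an inward normal. The parabolic Hopf boundary point lemma~\cite[Chapter~3]{PW} gives
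$$
0<(\partial_{s_2}-\partial_{s_1})D_\tau(s,s,t)=2\,\omega\big(\dot z_\tau(s),\,z_\tau(t)-z_\tau(s)\big).
$$
This is~\eqref{eq_support}.
\end{proof}

For $\tau>0$ consider the convex set
$$
C_\tau=\{q\in\R^4:\omega(z_\tau(s)-q,\dot z_\tau(s))>0\ \text{ for all } s\}.
$$

\begin{lemma}\label{lem_centers}
For every $\tau>0$ the mean $m$ belongs to $C_\tau$. For every $q\in C_\tau$ the loop $\Pi\circ(z_\tau-q)$ is a smooth, embedded, positively transverse knot.
\end{lemma}

\begin{proof}
The mean of $z_\tau$ is $m$ for all $\tau$. Averaging~\eqref{eq_support} over $t$ gives $m\in C_\tau$.

Let $q\in C_\tau$. Then $z_\tau-q$ never vanishes, and its projection is a positively transverse immersion. If the projection is not injective, then there are $s\neq t$ and $r>0$ with $z_\tau(t)-q=r(z_\tau(s)-q)$. After exchanging $s$ and $t$ if necessary, $r\geq1$. Then
$$
\omega\big(z_\tau(s)-z_\tau(t),\dot z_\tau(s)\big)=(1-r)\,\omega\big(z_\tau(s)-q,\dot z_\tau(s)\big)\leq0,
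$$
which contradicts~\eqref{eq_support}.
\end{proof}

\subsection{The isotopy}

Let $\tau_0$ be given by Lemma~\ref{lem_smoothing}. Then $0\in C_{\tau_0}$, and the knot $\Pi\circ z_{\tau_0}$ represents the transverse isotopy class of $z$. We deform it to a Hopf fiber in three steps.

\medskip
\noindent{\bf Step 1.} The convex set $C_{\tau_0}$ contains $0$ and $m$. By Lemma~\ref{lem_centers}, the loops $\Pi\circ(z_{\tau_0}-um)$, $u\in[0,1]$, form a transverse isotopy.

\medskip
\noindent{\bf Step 2.} For $0\leq\sigma\leq e^{-\tau_0}$ set
$$
x_\sigma(s)=\sum_{k\geq1}\sigma^{k^2-1}(a_k\cos ks+b_k\sin ks).
$$
This is smooth in $(\sigma,s)$. For $\sigma=e^{-\tau}>0$ we have $x_\sigma=e^\tau(z_\tau-m)$, so $\Pi\circ x_\sigma$ is an embedded transverse knot by Lemma~\ref{lem_centers}. For $\sigma=0$ we have $x_0(s)=a_1\cos s+b_1\sin s$, and $\omega(x_0,\dot x_0)=\omega(a_1,b_1)>0$ by Lemma~\ref{lem_mode}. Thus $\Pi\circ x_0$ is a simply covered, positively transverse great circle. So the loops $\Pi\circ x_\sigma$ form a transverse isotopy.

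\medskip
\noindent{\bf Step 3.} The group ${\rm Sp}(4,\R)$ is connected, and it acts transitively on the pairs of vectors with a given positive symplectic product. Choose a path $M_u$ in this group from the identity to a matrix which maps $(a_1,b_1)$ to a pair of the form $(e,Je)$. The loops $\Pi\circ M_ux_0$ are positively transverse great circles, and the last one is a Hopf fiber.

\medskip
This proves Theorem~\ref{thm_criterion}. Together with Proposition~\ref{prop_systole} it proves Theorem~\ref{main1}. \qed

\section{Proof of Theorem~\ref{main2}}

In this section $\partial K$ is of class $C^2$ and contains no line segment, and $T=c(K)$. Let $\nu$ be the outer unit normal. The Reeb vector field $X(x)=2J\nu(x)/\langle x,\nu(x)\rangle$ is of class $C^1$, so two trajectories which meet coincide. Since $\partial K$ contains no segment, the maximum in~\eqref{eq_ell} is attained at a single point for each $v\neq0$. By~\eqref{eq_char},
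\begin{equation}\label{eq_direction}
\text{the direction of }\dot z(t)\text{ determines the point }z(t)
\end{equation}
for every closed characteristic $z$.

\subsection{Chords of equal duration}

For a systole $z$ and $0\leq a<T$ define a loop in $S^3$ by
$$
z^a(s)=\Pi\left(\int_0^1\dot z(s+ua)\,du\right).
$$
Thus $z^0=\Pi\circ\dot z$, and $z^a(s)=\Pi\big(z(s+a)-z(s)\big)$ for $a>0$. These loops are well defined because $z$ is injective, and they depend continuously on $a$.

\begin{proposition}\label{prop_chords}
Let $x$ and $y$ be systoles, not necessarily distinct, and let $0\leq a<T$. If $x^a(s)=y^a(t)$, then $x(s+\cdot)=y(t+\cdot)$.
\end{proposition}

\begin{proof}
After shifting the parameters we may assume that $s=t=0$. If $a=0$, then $x(0)=y(0)$ by~\eqref{eq_direction}, and we are done.

Let $a>0$, so that $x(a)-x(0)=r\,(y(a)-y(0))$ for some $r>0$. Define two loops:
\begin{itemize}
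\item $w_1$ is $x|_{[0,a]}$ followed by a translate of $ry|_{[a,T]}$;
\item $w_2$ is $ry|_{[0,a]}$ followed by a translate of $x|_{[a,T]}$.
\end{itemize}
Both close up by the choice of $r$. Applying~\eqref{eq_two} to $w_1$, $w_2$, $x$ and $ry$ gives
\begin{equation}\label{eq_areas}
A(w_1)+A(w_2)=A(x)+A(ry)=T(1+r^2).
\end{equation}
With $\mu=a/T\in(0,1)$, the lengths are
$$
L(w_1)=T\big(\mu+(1-\mu)r\big),\qquad L(w_2)=T\big(\mu r+1-\mu\big).
$$
Hence~\eqref{eq_iso} gives
\begin{equation}\label{eq_lengths}
A(w_1)+A(w_2)\leq\frac{L(w_1)^2+L(w_2)^2}{T}=T(1+r^2)-2T\mu(1-\mu)(1-r)^2 .
\end{equation}
Comparing~\eqref{eq_areas} with~\eqref{eq_lengths}, we find that $r=1$ and that both loops satisfy~\eqref{eq_iso} with equality.

So $w_1$ is defined on $\R/T\Z$, and it satisfies $\ell(\dot w_1)=1$ and $A(w_1)=T$. By Theorem~\ref{thm_clarke} some translate $w$ of $w_1$ is a systole. We have $\dot w=\dot x$ on $(0,a)$ and $\dot w=\dot y$ on $(a,T)$. By~\eqref{eq_direction} and continuity, $w=x$ on $[0,a]$ and $w=y$ on $[a,T]$. Therefore $x(a)=y(a)$, and so $x=y$.
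\end{proof}

\subsection{Deformation to an antipodal link}

For $u\geq0$, the map $p\mapsto p+u\nu(p)$ is a homeomorphism from $\partial K$ onto the boundary of the $u$-neighborhood of $K$, which is again a convex body. So the maps
$$
p\mapsto\Pi\big(p+u\nu(p)\big)
$$
are homeomorphisms $\partial K\to S^3$. As $u\to\infty$ they converge to the Gauss map $\nu$, which is a homeomorphism because $\partial K$ contains no segment. Composing $\nu$ with the rotations $e^{\vartheta J}$, $0\leq\vartheta\leq\pi/2$, we obtain an isotopy from $\Pi|_{\partial K}$ to $J\nu=\Pi\circ X$. It carries $\Pi\circ z$ to $z^0$ for every systole $z$.

Let $x$ and $y$ be geometrically distinct systoles. By Proposition~\ref{prop_chords}, the loops $x^a$ and $y^a$ are disjoint for all $a\in[0,T/2]$. Hence
$$
\lk(x,y)=\lk(x^0,y^0)=\lk(x^{T/2},y^{T/2}).
$$
For every systole $z$ we have
\begin{equation}\label{eq_odd}
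z^{T/2}(s+T/2)=\Pi\big(z(s)-z(s+T/2)\big)=-z^{T/2}(s).
\end{equation}
By Lemma~\ref{lem_borsuk} the number $\lk(x,y)$ is odd. This is the first assertion.

Now let $K$ be uniformly convex, and let $\mathcal L$ be a finite set of geometrically distinct systoles. The isotopy from $\Pi|_{\partial K}$ to $J\nu$ then consists of diffeomorphisms. In particular $z^0$ is an immersion for each $z\in\mathcal L$. For $0<a<T$ put $v(s)=z(s+a)-z(s)$. Then
$$
\omega(v,\dot v)=\omega\big(z(s+a)-z(s),\,\dot z(s+a)\big)+\omega\big(z(s)-z(s+a),\,\dot z(s)\big).
$$
Both terms are positive, because $z(t)$ is the only maximum point of $\omega(\cdot,\dot z(t))$ on $K$. So $z^a$ is an immersion as well. By Proposition~\ref{prop_chords}, for each $a$ the loops $z^a$, $z\in\mathcal L$, are injective and pairwise disjoint. As $a$ runs from $0$ to $T/2$ they form a smooth isotopy of links. By~\eqref{eq_odd}, each component of the final link is invariant under the antipodal map. The proof of Theorem~\ref{main2} is complete. \qed

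\appendix

\section{Proof of Theorem~\ref{thm_clarke}}

Let $c$ be the infimum of $L(y)^2/A(y)$ over Lipschitz loops with $A(y)>0$. The function $\ell$ is comparable to the Euclidean norm, and $|A(y)|$ is at most the square of the Euclidean length of $y$. Hence $c>0$.

Normalize a minimizing sequence so that its loops are defined on $\R/\Z$, start at the origin, and satisfy $\ell(\dot y)=1$. A subsequence converges uniformly, and its derivatives converge weakly in $L^2$. Along it $A$ is continuous and, by the convexity of $\ell$, $L$ is lower semicontinuous. So the infimum is attained. After a dilation and a reparametrization, a minimizer becomes a loop $y:\R/c\Z\to\R^4$ with $\ell(\dot y)=1$ and $A(y)=c$.

Let $y$ be any loop with these two properties. For every Lipschitz loop $\eta$ on $\R/c\Z$ and every $\epsilon>0$,
$$
c^2+\epsilon c\int\omega(y,\dot\eta)+\epsilon^2cA(\eta)=cA(y+\epsilon\eta)\leq L(y+\epsilon\eta)^2\leq\big(c+\epsilon L(\eta)\big)^2 .
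$$
Letting $\epsilon\to0$ we see that the sublinear functional
$$
I(u)=\int\Big(\ell(u)-\tfrac12\omega(y,u)\Big)\,dt,\qquad u\in L^\infty(\R/c\Z,\R^4),
$$
is non-negative whenever $\int u=0$. It follows that $P(v)=\inf\{I(u):\int u=v\}$ is a finite sublinear function on $\R^4$. By the Hahn--Banach theorem there is $b\in\R^4$ with $P(v)\geq-\frac12\omega(b,v)$ for all $v$. Setting $z=y-b$, we get
$$
\int\Big(\ell(u)-\tfrac12\omega(z,u)\Big)\,dt\geq0\qquad\text{for all }u\in L^\infty .
$$
Take $u$ equal to a constant vector on a short interval around $t$, and zero elsewhere. This gives $\frac12\omega(z(t),v)\leq\ell(v)$ for all $t$ and $v$, which means that $z(t)\in K$.

The function $\ell(\dot z)-\frac12\omega(z,\dot z)$ is therefore non-negative. Its integral is $L(z)-A(z)=0$, so~\eqref{eq_char} holds. For almost every $t$ the point $z(t)$ then maximizes a non-zero linear function on $K$. Hence $z(t)\in\partial K$ for almost every $t$, and by continuity for every $t$. Thus $z$ is a closed characteristic of action $c$.

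Finally, any closed characteristic of action $T$ satisfies $T=L^2/A\geq c$. So $z$ is a systole and $c=c(K)$. \qed

\begin{thebibliography}{99}
\bibitem{AEK} A. Abbondandolo, O. Edtmair and J. Kang. \textit{On closed characteristics of minimal action on a convex domain.} arXiv:2412.01777.
\bibitem{AO} S. Artstein-Avidan and Y. Ostrover. \textit{Bounds for Minkowski billiard trajectories in convex bodies.} Int. Math. Res. Not. (2014), 165--193.
\bibitem{Ban} V. Bangert. \textit{Mather sets for twist maps and geodesics on tori.} Dynamics Reported {\bf 1} (1988), 1--56.
\bibitem{CH} J. Chaidez and M. Hutchings. \textit{Computing Reeb dynamics on four-dimensional convex polytopes.} J. Comput. Dyn. {\bf 8} (2021), 403--445.
\bibitem{CT} J. Chaidez and S. Tanny. \textit{The Pu inequality and the Viterbo conjecture with finite symmetry.} arXiv:2610.31906.
\bibitem{Cla} F. H. Clarke. \textit{A classical variational principle for periodic Hamiltonian trajectories.} Proc. Amer. Math. Soc. {\bf 76} (1979), 186--188.
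\bibitem{EK} R. D. Edwards and R. C. Kirby. \textit{Deformations of spaces of imbeddings.} Ann. of Math. {\bf 93} (1971), 63--88.
\bibitem{HK} P. Haim-Kislev. \textit{On the symplectic size of convex polytopes.} Geom. Funct. Anal. {\bf 29} (2019), 440--463.
\bibitem{HKO} P. Haim-Kislev and Y. Ostrover. \textit{A counterexample to Viterbo's conjecture.} arXiv:2405.16513.
\bibitem{HWZ} H. Hofer, K. Wysocki and E. Zehnder. \textit{The dynamics on three-dimensional strictly convex energy surfaces.} Ann. of Math. {\bf 148} (1998), 197--289.
\bibitem{Hry} U. L. Hryniewicz. \textit{Systems of global surfaces of section for dynamically convex Reeb flows on the $3$-sphere.} J. Symplectic Geom. {\bf 12} (2014), 791--862.
\bibitem{HS} U. L. Hryniewicz and P. A. S. Salom\~ao. \textit{Right-handedness on strictly convex energy levels and a conjecture of Ghys.} arXiv:2612.41346.
\bibitem{KM} S. Karlin and J. McGregor. \textit{Coincidence probabilities.} Pacific J. Math. {\bf 9} (1959), 1141--1164.
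\bibitem{PS} G. P\'olya and I. J. Schoenberg. \textit{Remarks on de la Vall\'ee Poussin means and convex conformal maps of the circle.} Pacific J. Math. {\bf 8} (1958), 295--334.
\bibitem{PW} M. H. Protter and H. F. Weinberger. \textit{Maximum principles in differential equations.} Springer, 1984.
\end{thebibliography}

\end{document}
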